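\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\la}{\lessapprox}
\newcommand{\bi}{\mathbf i}

\title{On the largest $B_h$-set in a random set of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of integers is a $B_h$-set if its $h$-element multisets have distinct sums. Kohayakawa, Lee, R\"odl and Samotij for $h=2$, and the same authors with Dellamonica for $h\ge3$, found the size of the largest $B_h$-set in the random set $[n]_p$ up to a factor $n^{o(1)}$. We determine its order of magnitude for every $h$. If $\lambda=n^{2h-2}p^{2h-1}\ge2$, then with high probability it is $\Theta\big((n\log\lambda)^{1/(2h-1)}+(np)^{1/h}\big)$. We also show that $[n]$ contains at most $(n/t^{h-\epsilon})^t$ $B_h$-sets of size $t$ once $t\ge C(n\log n)^{1/(2h-1)}$, and this threshold is optimal up to the constant. The main step is to replace containers of nearly extremal size by sets with much shorter certificates.
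\end{abstract}

\section{Introduction}

Fix $h\ge2$. A subset of an abelian group is a \emph{$B_h$-set} if distinct multisets of $h$ of its elements have distinct sums. The $B_2$-sets are the Sidon sets. Let $F_h(X)$ be the size of the largest $B_h$-set in $X$. Counting sums gives $F_h([n])=O(n^{1/h})$, and a construction of Bose and Chowla \cite{BC} attains this order.

Let $[n]_p$ contain each element of $[n]$ independently with probability $p$. Using the method of Kleitman and Winston \cite{KW}, Kohayakawa, Lee, R\"odl and Samotij \cite{KLRS} found the order of $F_2([n]_p)$ outside a range $p=n^{-1/3+o(1)}$, where their bounds differ by up to a logarithmic factor. With Dellamonica, they studied larger $h$ in \cite{D1,D2,D3}. The last of these papers proves that for $t\ge n^{1/(2h-1)+\epsilon}$ there are at most $(n/t^{h-\epsilon})^t$ $B_h$-sets of size $t$ in $[n]$. This determines $F_h([n]_p)$ up to a factor $n^{o(1)}$ and leaves its order of magnitude open. We settle that problem for every $h$.

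\begin{thm}\label{random}
Let $h\ge2$ and suppose that $\lambda=n^{2h-2}p^{2h-1}\ge2$. With probability $1-o(1)$,
\[
F_h([n]_p)=\Theta\Big((n\log\lambda)^{1/(2h-1)}+(np)^{1/h}\Big),
\]
where the implied constants depend only on $h$.
\end{thm}

For $\lambda<2$ the expected number of violations of the $B_h$ property is $O(np)$, and a constant proportion of the random set can be kept. We also obtain the correct threshold in the counting theorem of \cite{D3}.

\begin{thm}\label{count}
For every $h\ge2$ and $\epsilon>0$ there is $C$ such that, for large $n$ and all $t\ge C(n\log n)^{1/(2h-1)}$, there are at most $(n/t^{h-\epsilon})^t$ $B_h$-sets of size $t$ in $[n]$.
\end{thm}

For $\epsilon<h-1$ only the constant $C$ can be improved. Indeed, take $np=n^{1/(2h-1)+\delta}$. By Theorem~\ref{random}, $[n]_p$ usually contains a $B_h$-set of size $t=\lfloor c_\delta(n\log n)^{1/(2h-1)}\rfloor$. Hence $[n]$ contains at least $p^{-t}/2=(n/t^{1+O(\delta)})^t$ such sets.

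The container method describes a small subset of a $B_h$-set, its fingerprint, and thereby confines the remaining elements. Where the two terms in Theorem~\ref{random} are comparable, a set of size $t$ has a fingerprint of size proportional to $t$. Describing it costs $t\log n$ bits, and we can afford only $O(t)$. We show that a container with many $B_h$-subsets carries a measure for which almost all solutions of the $B_h$ equation are degenerate. This forces many approximate periods. We can then sample points in clusters, paying $\log n$ bits once per cluster, and rebuild a container from the clusters.

Three ideas come from earlier work. Auxiliary graphs generated by seed elements are used in \cite{KLRS,D3}. Conditioning until a process is nearly independent is used for lower tails by Kozma and Samotij \cite{KS}. The scheme of describing nearly extremal containers more cheaply, and then discarding the old description, comes from recent work on off-diagonal Ramsey numbers \cite{OAI,Chen,Sh}.

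Section~\ref{tools} collects supersaturation and container tools. Section~\ref{cert} proves the certificate lemmas, Section~\ref{proofs} deduces the two theorems, and Section~\ref{rem} contains two questions. Logarithms are natural, $n$ is large, and constants depend only on $h$ unless stated otherwise.

\section{Supersaturation and container tools}\label{tools}

Choose a prime $N$ with $hn<N\le2hn$ and put
\[
G=\mathbb Z_N,\qquad k=2h,\qquad q=N^{1/(k-1)},\qquad \sigma_i=(-1)^i.
\]
A $B_h$-set in $[n]$ remains one in $G$. A \emph{$B_h$-sequence} is a sequence of distinct elements forming a $B_h$-set. A \emph{solution} is a tuple $x\in G^k$ with $\sum_i\sigma_ix_i=0$. For a measure $\nu$ on $G$ write $\hat\nu(\xi)=\sum_x\nu(x)e^{2\pi i\xi x/N}$. Then
\begin{equation}\label{sid}
\nu^{\otimes k}(\text{solutions})=\frac1N\sum_\xi|\hat\nu(\xi)|^k\ge\frac{\nu(G)^k}N.
\end{equation}

\subsection{Supersaturation}

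For nonempty $B\subseteq G$ with uniform probability measure $u_B$, let $M_j=M_j(B)=\sum_\xi|\hat u_B(\xi)|^j$. We have $1\le M_k\le M_2=N/|B|$, and H\"older's inequality gives
\begin{equation}\label{holder}
M_{k-j}\le M_k(M_2/M_k)^{j/(k-2)}\qquad(0\le j\le k-2).
\end{equation}
Let $e(B)$ be the number of $k$-subsets of $B$ that can be ordered as a solution, and put
\[
r(B)=\max\Big\{\Big(\frac N{|B|M_k}\Big)^{1/(h-1)},\ \Big(\frac N{M_k}\Big)^{1/(k-1)}\Big\}.
\]
We use the following form of the container theorem of Saxton and Thomason \cite[Corollary 3.6]{ST}; see also \cite{BMS}. Here $\Delta_j$ is the largest number of edges containing $j$ given vertices.

\begin{thm}\label{ST}
For every $k$ there is $C$ with the following property. Suppose a $k$-uniform hypergraph has $v$ vertices and $e>0$ edges, that $r\le v/C$, and that $\Delta_j\le(r/v)^{j-1}e/v$ for $2\le j\le k$. Then every independent set has a subset $F$ of size at most $Cr$ and lies in one of at most $C^{|F|}$ sets determined by $F$, each spanning at most $e/2$ edges.
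\end{thm}

\begin{lemma}\label{step}
There is $C_0$ such that the following hold whenever $|B|\ge C_0r(B)$. First, $e(B)=\Theta(|B|^kM_k/N)$. Second, every $B_h$-set in $B$ has a subset $F$ of size at most $C_0r(B)$ and lies in one of at most $C_0^{|F|}$ sets $B'\subseteq B$, determined by $B$ and $F$, with $e(B')\le e(B)/2$.
\end{lemma}

\begin{proof}
There are $E=|B|^kM_k/N$ solutions in $B$. Write $r=r(B)$, so $1\le r\le|B|$. For $2\le j\le k$, at most $E|B|^{-j}r^{j-1}$ solutions have $j$ prescribed entries. For $j\le k-2$ this holds because their number is at most $|B|^{k-j}M_{k-j}/N\le E|B|^{-j}r^{j/2}$, by \eqref{holder}. For $j\ge k-1$ their number is at most $1\le E|B|^{-k}r^{k-1}$.

In particular, at most $k^2Er/|B|\le E/2$ solutions have a repeated entry, so $e(B)=\Theta(E)$. Now apply Theorem~\ref{ST} with a constant multiple of $r$.
\end{proof}

\subsection{Two consequences of small fingerprints}

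The next lemma suffices when the ambient set is already small.

\begin{lemma}\label{final}
If $g\ge1$, $t\ge g^2q$ and $|U|\le e^gN/t^{h-1}$, then $U$ contains at most $(O(N/t^h))^t$ $B_h$-sets of size $t$.
\end{lemma}

\begin{proof}
We may assume $t^h\le h!N$, as otherwise there are none. Put $b=C_0h!N/t^{h-1}\ge C_0t$ and $\theta=t/b$. If $|B|>b$, then $r(B)\le t$ and Lemma~\ref{step} applies. Starting with $B=U$, apply it until $|B|\le b$. After each step remove $F$ from both the container and the $B_h$-set.

Let $x=(Ne(B))^{1/k}/b$. Before each step $x=\Theta(|B|M_k^{1/k}/b)=\Omega(1)$, and each step divides $x$ by at least $2^{1/k}$. The fingerprint in a step has size at most $J_1+J_2$, where
\[
J_1=\Theta\big(tx^{-1/(h-1)}\big),\qquad J_2=\Theta\big(q\min\{1,e^g/x\}\big).
\]
Give an outcome of the step weight $\theta^{|F|}$, and let $y=C_0\theta|B|=O(t\min\{x,e^g\})$. The logarithm of the total weight of the outcomes is at most
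\[
\log\sum_{j\le J_1+J_2}\frac{y^j}{j!}\le\sum_{i=1,2}J_i\log\Big(e+\frac{ey}{J_i}\Big).
\]
Since $x$ decreases geometrically, these bounds sum along any run to
\[
O(t)+O\big(qg(g+\log(t/q))\big)=O(t).
\]
Thus all runs together have weight $e^{O(t)}$. A run that removes $\ell$ elements has weight $\theta^\ell$ and accounts for at most $b^{t-\ell}/(t-\ell)!\le e^t\theta^{\ell-t}$ sets. The total is at most $e^{O(t)}\theta^{-t}$.
\end{proof}

The second lemma turns a counting bound into containers. It uses a maximal fingerprint, in the spirit of \cite{Ne,CS}.

\begin{lemma}\label{shrink}
Let $\mathcal F\subseteq B^T$ be closed under permuting coordinates, with $|\mathcal F|<e^{-\Lambda T}|B|^T$. Suppose that every sequence of $T$ distinct elements of $A\subseteq B$ lies in $\mathcal F$. Then there is $F\subseteq A$ with $|F|<T$ such that $A\setminus F$ lies in a subset of $B$ of size at most $e^{-\Lambda}|B|$, determined by $B$, $\mathcal F$ and $F$.
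\end{lemma}

\begin{proof}
Let $d(F)$ be the probability that $F$, followed by $T-|F|$ independent uniform elements of $B$, lies in $\mathcal F$. Take a maximal $F\subseteq A$ with $|F|\le T$ and $d(F)<e^{-\Lambda(T-|F|)}$. The empty set qualifies and no set of size $T$ does. Every $y\in A\setminus F$ has $d(F,y)\ge e^{-\Lambda(T-|F|-1)}$. By Markov's inequality, at most $e^{-\Lambda}|B|$ elements of $B$ have this property.
\end{proof}

\subsection{Tame sets}\label{tame}

Let $1\le\Lambda\le\epsilon_0\log N$ and $Q=e^\Lambda\log N$. We write $x\la y$ for $x\le Q^{O(1)}y$. The constant $\epsilon_0>0$ is chosen last, so that each of the finitely many powers of $Q$ below is at most $q^{1/(100k)}$.

Call $B$ \emph{tame} if $|B|\ge q^h/Q$ and $M_k(B)\le Q^{4k}$. For such $B$ put
\[
\omega=\tfrac12(u_B+u_{-B}),\qquad f_j=N\omega^{*j}.
\]
A signed sum of $j$ independent variables with laws $\la\omega$ equals $v$ with probability $\la f_j(v)/N$. We have
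\begin{equation}\label{fj}
\|f_j\|_\infty\la q^{(k-j)/2}\quad(1\le j\le k),\qquad\quad\frac1N\sum_vf_{k-2}(v)^h\la1.
\end{equation}
Indeed, $f_1\le N/|B|\la q^{h-1}$, and for $j\ge2$ we use $f_j\le M_j$ and \eqref{holder}. By the Hausdorff--Young inequality, the last average is at most $M_k^{h-1}$.

Let $K=Q^{C_1}$, where the constant $C_1$ is fixed in the proof of Lemma~\ref{measure}, and define the symmetric set
\[
P=\{v\in G:f_{k-2}(v)>q/K\}.
\]
A solution is \emph{generic} if $\sigma_ix_i+\sigma_jx_j\notin P$ for all $i<j$.

\section{Certificate lemmas}\label{cert}

The goal of this section is the following lemma. Its family $\mathcal V$ does not depend on $B$, which will let us discard the description of $B$.

\begin{lemma}\label{key}
There are $C,\epsilon_1>0$ such that for $\log\log N\le\Lambda\le\epsilon_1\log N$ there is a family $\mathcal V=\mathcal V(\Lambda)$ of subsets of $G$ with these properties.
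\begin{enumerate}
\item[(i)] $\log|\mathcal V|\le Cq\Lambda^{k/(k-1)}$, and $|V|\le e^{C\Lambda}q^h$ for every $V\in\mathcal V$.
\item[(ii)] Let $|B|\ge e^{-\Lambda}q^h$ and $Cq\Lambda^{1/(k-1)}\le T\le e^\Lambda q$. Then at most $\frac12e^{-\Lambda T}|B|^T$ of the $B_h$-sequences in $B^T$ have fewer than $T/32$ terms in every $V\in\mathcal V$.
\end{enumerate}
\end{lemma}

We deduce it from two lemmas in the setting of Section~\ref{tame}. Put $\eta=10^{-7}8^{-k}$.

\begin{lemma}\label{measure}
There are $C_1,C_2$ for which the following holds. Let $B$ be tame, let $C_2q\Lambda^{1/(k-1)}\le T\le qQ$, and let $\mathcal F\subseteq B^T$ be a family of at least $e^{-\Lambda T}|B|^T$ $B_h$-sequences. Then there is a probability measure $\nu$ on $B$ such that
\begin{enumerate}
\item[(a)] $\nu(x)\le2Q^{200}/|B|$ for every $x$;
\item[(b)] the generic solutions have $\nu^{\otimes k}$-measure at most $\eta/N$;
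\item[(c)] for every $V\subseteq G$, some member of $\mathcal F$ has at least $\nu(V)T/8$ terms in $V$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{cheap}
There is a family $\mathcal V$, depending only on $h,N,Q$, of at most $\exp\big(O(q(\log Q)^{k/(k-1)})\big)$ sets of size $\la q^h$ with the following property. If $B$ is tame and a probability measure $\nu$ on $B$ satisfies \textup{(a)} and \textup{(b)}, then $\nu(V)\ge1/4$ for some $V\in\mathcal V$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{measure}]
In this proof the exponents hidden in $\la$ do not depend on $C_1$.

\medskip\noindent\textbf{Cleaning.}
For a sequence $x$ and a tuple $\bi=(i_3,\dots,i_k)$ of distinct indices, let $z(\bi)=\sum_{j\ge3}\sigma_jx_{i_j}$. A \emph{collision} is a pair $(\bi,\bi')$ with different underlying index sets and $z(\bi)=z(\bi')\notin P$. Give it weight $f_2(z(\bi))/N$.

For uniform $x\in B^T$ we have $\E f_2(z(\bi))\la f_k(0)\la1$. Fix the entries indexed by $\bi$, and suppose that $\bi'$ has $j\ge1$ new indices. A collision then has probability $\la\|f_j\|_\infty/N$. For $j=k-2$ it has probability $\la q/(KN)$, by the definition of $P$. By \eqref{fj},
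\begin{equation}\label{petal}
q^j\|f_j\|_\infty/N\la q^{-1/2}\qquad(1\le j\le k-3).
\end{equation}
So the expected total weight is at most some $w_0>0$ with $w_0\la q^{-1}(q^{-1/2}+K^{-1})\la1/(qK)$.

We now use the deletion method of R\"odl and Ruci\'nski \cite{RR}. Put $\ell=\lceil T/2\rceil$, $d=\lfloor T/(4k)\rfloor$ and $w_1=e^{10k\Lambda}w_0$. Sum the product of the weights over all ordered $d$-tuples of collisions with disjoint index sets. The expectation of this sum is at most $w_0^d$. The sum exceeds $w_1^d$ if every subsequence of length $\ell$ has total weight above $w_1$. That event therefore has probability at most $e^{-2\Lambda T}$.

Let $\mathcal F'$ consist of all reorderings of those subsequences of members of $\mathcal F$ that have length $\ell$ and total weight at most $w_1$. Then $|\mathcal F|/2\le2^T|\mathcal F'||B|^{T-\ell}$, so $|\mathcal F'|\ge e^{-4\Lambda\ell}|B|^\ell$.

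\medskip\noindent\textbf{Conditioning.}
Let $(X_1,\dots,X_\ell)$ be uniform in $\mathcal F'$. This sequence is exchangeable. Let $\mu_j$ be the conditional law of $X_{j+1}$ given $X_{\le j}$, and let $\delta_j=\log|B|-H(X_{j+1}\mid X_{\le j})$. The $\delta_j$ are nonnegative and nondecreasing, with sum at most $4\Lambda\ell$. Hence $\delta_j\le8\Lambda$ for $j\le\ell/2$.

Put $b=\lfloor q/K\rfloor$. By averaging, there is $u\in[\ell/4,\ell/2-1]$ such that, with $v=u-(k-2)b$,
\[
\delta_{u+1}-\delta_u=O(\Lambda/T),\qquad\delta_u-\delta_v=O(\Lambda/K).
\]
The expected relative entropy of $\mu_j$ with respect to $\mu_v$ is $\delta_j-\delta_v$. Pinsker's inequality gives
\begin{equation}\label{pinsker}
\E\|\mu_j-\mu_v\|_1\la K^{-1/2}\qquad(v\le j\le u).
\end{equation}

Let $D$ be the set of values $z(\bi)$ with all indices at most $u$. The $B_h$ property gives $X_{u+1}-X_{u+2}\notin D$. If a law avoids an event of measure $\beta$, its relative entropy with respect to that measure is at least $\beta$. Hence
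\[
\E\,\mu_u^{\otimes2}\{(x,y):x-y\in D\}\le I(X_{u+1};X_{u+2}\mid X_{\le u})=\delta_{u+1}-\delta_u.
\]
Put $\mu^*=\min\{\mu_u,e^{200\Lambda}/|B|\}$ and $\phi(z)=\sum_{x-y=z}\mu^*(x)\mu^*(y)$, so $\phi\la f_2/N$. Sum $\phi(z(\bi))$ over the tuples in $[u]$ with $z(\bi)\notin P$. Tuples in collisions contribute $\la w_1$, which is at most $1/T$ if $C_1$ is large. The other tuples take each value at most $k!$ times. So the sum has expectation $O(\Lambda/T)$. Since $\mu_u$ is symmetric in $X_1,\dots,X_u$, each tuple $\bi$ in $[u]$ satisfies
\begin{equation}\label{one}
N\,\E\big[\phi(z(\bi))1_{z(\bi)\notin P}\big]=O(N\Lambda/T^{k-1})=O(1/C_2).
\end{equation}

\medskip\noindent\textbf{Passing to independent samples.}
Write $\mu=\mu_v$ and
\[
Z=\{x\in B:\mu(x)\le e^{200\Lambda}/|B|,\ f_{k-1}(x)\le K^{1/4}\}.
\]
The first condition excludes expected $\mu$-mass at most $(\delta_v+1)/(200\Lambda)<0.05$. The second excludes further mass $\la f_k(0)K^{-1/4}$. Thus $\E\mu(Z)\ge0.9$ if $C_1$ is large.

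Couple $\mu_{j-1}$ optimally with $\mu$, one index at a time, as in \cite{Ma}. This gives variables $Y_{v+1},\dots,Y_u$ that are independent with law $\mu$ given $X_{\le v}$, and $\Prob(X_j\ne Y_j)\la K^{-1/2}$ by \eqref{pinsker}. Split $(v,u]$ into blocks $J_3,\dots,J_k$ of size $b$. Given $X$ and $Y$, make $k$ independent choices: draw $\xi_1,\xi_2$ from $\mu$, and for $j\ge3$ draw a uniform $i_j\in J_j$ and set $\xi_j=Y_{i_j}$. Let
\[
\chi=N\cdot1\{\xi\text{ is a generic solution in }Z^k\}.
\]
Note that $\E\chi\la1$ by \eqref{fj}.

Call position $j\le2$ \emph{spoiled} if $\mu_u(\xi_j)<\mu(\xi_j)/2$, and position $j\ge3$ spoiled if $X_{i_j}\ne Y_{i_j}$. Each position is spoiled with probability $\la K^{-1/2}$. At an unspoiled point of $Z$ we have $\mu\le2\mu^*$. So by \eqref{one}, the outcomes with no spoiled position contribute $O(1/C_2)$ to $\E\chi$.

Fix $j$ and obtain $\chi'$ by keeping $X$, $Y$ and the $j$th choice and redrawing the other choices. By Cauchy--Schwarz,
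\[
\big(\E[\chi1_{j\text{ spoiled}}]\big)^2\le\Prob(j\text{ spoiled})\,\E[\chi\chi'].
\]
Let $I$ consist of $j$ and the positions $\ge3$ where the two indices agree. Then $|I|\le k-1$, and a given $I$ occurs with probability at most $b^{1-|I|}$. Condition on $X_{\le v}$, on all the indices, and on a value of $\xi$ with $\chi\ne0$. The new entries outside $I$ are independent with law $\mu$. So the conditional expectation of $\chi'$ is $\la f_{k-|I|}(\sum_{i\in I}\sigma_i\xi_i)$. This value is at most $K^{1/4}$ if $|I|=1$, and at most $q/K\le2b$ if $|I|=2$. If $|I|\ge3$, it is $\la q^{|I|/2}\le b^{|I|-1}$. Thus $\E[\chi\chi']\la K^{1/4}$, and
\[
\E\chi\le O(1/C_2)+Q^{O(1)}K^{-1/8}\le2^{-k-1}\eta
\]
for large $C_1$ and $C_2$.

Since $\mu(Z)\ge1/2$ with probability at least $0.8$, we can fix $X_{\le v}$ so that $\mu(Z)\ge1/2$ and $\E[\chi\mid X_{\le v}]\le2^{-k}\eta$. Let $\nu$ be $\mu$ conditioned on $Z$. Then (a) and (b) hold. The conditional expected number of terms among $X_{v+1},\dots,X_\ell$ lying in $V$ is $(\ell-v)\mu(V)\ge\nu(V)T/8$, which gives (c).
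\end{proof}

\begin{proof}[Proof of Lemma~\ref{cheap}]
Now $K$ is a fixed power of $Q$, so \eqref{fj} gives $|P|\la N/q^h=q^{h-1}$. Put $B^\pm=B\cup(-B)$.

\medskip\noindent\textbf{Periods.}
Once two entries are fixed, the other $k-2$ samples from $\nu$ complete a solution with probability $\la q/N$. So the nongeneric solutions have measure $\la(|P|/|B|)(q/N)$. By \eqref{sid} and (b), this measure is at least $1/(2N)$. Hence $q^{h-1}\la|P|$.

Let $Y_0$ be the set of $y\in B$ with $|(y-P)\cap B^\pm|<\rho|P|$. The same estimate shows that the nongeneric solutions in $Y_0^k$ have measure $\la\rho/N$. Fix $\rho=Q^{-O(1)}$ so that this is at most $\eta/N$. Then \eqref{sid} gives $\nu(Y_0)^k\le2\eta$, so $\nu(Y_0)\le1/2$.

Replace $\nu$ by its conditioning on $B\setminus Y_0$. We still have $\nu\la\omega$, and (b) holds with $2^k\eta$. It suffices to find $V$ with $\nu(V)\ge1/2$.

\medskip\noindent\textbf{Clusters.}
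We choose integers $1/\gamma$, $m$ and $L$, in this order, as sufficiently large fixed powers of $Q$, rounded up. In this step the exponents in $\la$ do not depend on them. Put
\[
s=\big\lceil(C_3N\log Q)^{1/(k-1)}/m\big\rceil,
\]
where $C_3$ is a constant chosen afterwards. Then $sm\le qQ$ for large $N$.

Take a prime $q_0$ between $q^{1/(20k)}$ and $2q^{1/(20k)}$, and a \emph{pool} of independent uniform elements of $P$ indexed by $[L]\times\mathbb F_{q_0}$. The graphs of $s+2$ distinct polynomials of degree at most $40k$ define \emph{lists} $W_1,\dots,W_s,W',W''$. Each list has $L$ entries of the pool, and two lists share at most $40k$ entries. We fix a pool with two further properties.
\begin{itemize}
\item Its entries satisfy no nontrivial integer relation whose coefficients have absolute sum at most $2k$. This fails with probability $O(q^{1/5}/|P|)=o(1)$.
\item For every list $W$ and every $y$ in the support of $\nu$, we have $|(y-W)\cap B^\pm|\ge\rho L/2$. This holds with probability $1-o(1)$ by Chernoff's bound.
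\end{itemize}

A \emph{cluster} on a list $W$ is a \emph{centre} $a\in G$ together with an $m$-subset of $a+W$. We also regard it as the uniform measure on that subset. To sample one, first draw $y$ from $\nu$ and $a$ uniformly from $(y-W)\cap B^\pm$. Their joint law satisfies
\begin{equation}\label{joint}
\Prob(a=a_0,\ y=a_0+w)\la\omega(a_0)/L\qquad(w\in W).
\end{equation}
Given $a$, draw $m$ independent copies of $y$. By \eqref{joint}, some two coincide with probability $\la m^2/L$, which we make less than $0.01$. Condition on their being distinct. A uniform member of the resulting random cluster has law at most $1.02\nu$, and together with the centre it still satisfies \eqref{joint}.

If $Y$ meets each $a+W$ in fewer than $m$ points, then $\nu(Y)\la m/L$ by \eqref{joint}. Thus
\begin{equation}\label{contains}
\text{every set $Y$ with $\nu(Y)\ge1/4$ contains a cluster on $W''$.}
\end{equation}

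Call two clusters \emph{linked} if their centres satisfy $f_2(a+a')\ge\gamma q^{h-1}$ or $f_2(a-a')\ge\gamma q^{h-1}$. Take $k$ independent random clusters and a uniform member $y_i$ of each. We claim that
\begin{equation}\label{few}
\Prob(y\text{ is a solution and no two clusters are linked})\le4^k\eta/N.
\end{equation}
Generic solutions contribute at most $2.04^k\eta/N$. For the others, fix a pair $i<j$, a value $\sigma_iy_i+\sigma_jy_j\in P$, and the two list entries used. These determine $\sigma_ia_i+\sigma_ja_j$. With unlinked centres, this event has probability $\la L^{-2}\gamma q^{h-1}/N$ by \eqref{joint}. Summing over the value and the entries gives $\la\gamma/q$. The other members complete a solution with probability $\la q/N$. So \eqref{few} holds for a suitable $\gamma$.

Two independent random clusters are linked with probability
\[
\la\frac1{\gamma q^{h-1}N}\sum_vf_2(v)^2=\frac{f_4(0)}{\gamma q^{h-1}}\la\frac1{\gamma q}.
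\]
Choose $m\ge\log N$ so large that this probability is at most $10^{-4}m/(qQ)\le10^{-4}/s$, and then choose $L$. From now on, powers of $m$ and $L$ are absorbed in $\la$.

\medskip\noindent\textbf{The auxiliary graph.}
Draw independent \emph{seed} clusters $D_i$ on $W_i$, with centres $a_i$, for $i\in[s]$. Consider tuples $\bi=(i_3,\dots,i_k)$ of distinct indices. Say that $\bi$ and $\bi'$ \emph{conflict} if $\sum_j\sigma_j(a_{i_j}-a_{i'_j})$ is a signed sum of $2k$ entries from $W'$, $W''$ and the lists indexed by $\bi$ and $\bi'$. There are $\la1$ such sums. Call $\bi$ \emph{bad} if it conflicts with more than $K_0$ tuples. For a suitable $K_0=K_0(h)$,
\begin{equation}\label{bad}
\Prob(\bi\text{ is bad})\la q^{1-h}.
\end{equation}

To see this, apply the sunflower lemma to the sets of new indices of the tuples conflicting with a bad $\bi$. We obtain $4k$ such tuples whose new indices form a sunflower with nonempty petals of a common size $j$. Given the centres indexed by $\bi$ and by the kernel, their conflicts with $\bi$ are independent. If $j\le k-3$, then \eqref{petal} bounds the expected number of these configurations by $\la q^k(q^{-1/2})^{4k}$. If $j=k-2$, the tuples are disjoint from each other and from $\bi$. Keeping $h-1$ of them and using H\"older's inequality, we bound the expected number by
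\[
\la\Big(\frac{q^{k-2}}N\Big)^{h-1}\frac1N\sum_vf_{k-2}(v)^h\la q^{1-h}.
\]
This proves \eqref{bad}.

Let $S$ index the seeds linked to no other seed. Let $\psi(v)$ be $N(|S|m)^{2-k}$ times the number of choices of a tuple $\bi$ of distinct indices in $S$ that is not bad, and of members $y_j\in D_{i_j}$, with $\sum_{j\ge3}\sigma_jy_j=v$. Exchanging the positions of opposite signs shows that $\psi$ is even. Define the symmetric form
\[
\Psi(\pi,\pi')=\sum_{x,y}\pi(x)\pi'(y)\psi(x-y),
\]
and write $\Psi(x,\pi')$ when the first measure is a point mass.

For arbitrary clusters $D''$ on $W''$ and $D'$ on $W'$,
\begin{equation}\label{inc}
\Psi(D'',D')=O\Big(\frac N{m^ks^{k-2}}\Big)=O\Big(\frac s{C_3m\log Q}\Big).
\end{equation}
Indeed, all tuples $\bi$ that contribute conflict with one another, so there are $O(1)$ of them. For each one, the signed sum of the $k$ list entries is determined. By the first property of the pool, it is determined as a formal sum. Each entry either survives in that formal sum or lies in two of the $k$ lists. This leaves $O(1)$ choices and proves \eqref{inc}.

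Let $D''$ and $D'$ now be fresh independent random clusters. Given the seeds, let $\Theta$ be the expectation of $\Psi(D'',D')$ restricted to the event that neither is linked to a seed or to the other. By \eqref{few}, $\E[\Theta1_{|S|\ge s/2}]\le8^k\eta$. By Markov's inequality we can fix seeds such that:
\begin{itemize}
\item $|S|\ge s/2$, and the proportion of bad tuples is $\la q^{1-h}$;
\item each of $D'$ and $D''$ is linked to some seed with probability at most $0.01$;
\item $\Theta\le10\cdot8^k\eta$.
\end{itemize}
Condition $D'$ and $D''$ on being linked to no seed, and let $\nu'$ and $\nu''$ be the laws of their uniform members. Then $\nu',\nu''\le1.05\nu$. By \eqref{inc}, the event that $D'$ and $D''$ are linked to each other contributes $O(1/m)$ to $\Psi(\nu'',\nu')$. Therefore
\begin{equation}\label{sparse}
\Psi(\nu'',\nu')\le11\cdot8^k\eta.
\end{equation}

\medskip\noindent\textbf{Supersaturation.}
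There is a fixed $\kappa=q^{h-1}Q^{-O(1)}$ such that every probability measure $\pi$ on $G$ satisfies
\begin{equation}\label{energy}
\mathcal E(\pi):=\Psi(\pi,\pi)+\frac N\kappa\sum_x\pi(x)^2\ge\frac14.
\end{equation}
We may assume that $\sum_\xi|\hat\pi|^2=N\sum_x\pi(x)^2\le\kappa$. Let $\alpha$ be the average of the measures $D_i$, $i\in S$. If we allowed all tuples in $S^{k-2}$, then $\Psi(\pi,\pi)$ would equal $E=\sum_\xi|\hat\pi|^2|\hat\alpha|^{k-2}\ge1$. By Fourier inversion and H\"older's inequality, the tuples with a repeated index contribute at most
\[
\frac{k^2}{|S|}\sum_\xi|\hat\pi|^2|\hat\alpha|^{k-4}\le\frac{k^2}{|S|}\kappa^{1/(h-1)}E.
\]
The bad tuples contribute $\la q^{1-h}\kappa$. Since $q\la|S|$, a suitable $\kappa$ makes these contributions at most $E/2$ and $1/4$. This proves \eqref{energy}.

\medskip\noindent\textbf{The container.}
Draw $s$ independent copies of the conditioned cluster $D'$, and let $\beta$ be their average. Suppose that a cluster $D$ on $W''$ has $\Psi(D,\nu')>0.002$. By \eqref{inc} and Chernoff's bound,
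\[
\Prob\big(\Psi(D,\beta)\le0.001\big)\le\exp\big(-\Omega(C_3m\log Q)\big).
\]
There are at most $NL^m$ clusters on $W''$. So for large $C_3$, using \eqref{sparse}, we can fix $\beta$ such that $\Psi(\nu'',\beta)\le10^{-5}$ and every cluster $D$ on $W''$ with $\Psi(D,\beta)\le0.001$ has $\Psi(D,\nu')\le0.002$. Call the clusters on $W''$ with $\Psi(D,\beta)\le0.001$ \emph{admissible}.

The set $Y_1=\{x:\Psi(x,\beta)\le0.001\}$ has $\nu''(Y_1)\ge0.99$, and hence $\nu(Y_1)\ge0.9$. By \eqref{contains}, admissible clusters exist. Let $\pi$ minimize $\mathcal E$ on their convex hull, with ties broken by a fixed rule, and put
\[
V=\{x:N\pi(x)\ge\kappa/10\}.
\]
Then $|V|\le10N/\kappa\la q^h$. Differentiating $\mathcal E$ at $\pi$ towards an admissible cluster $D$ gives
\begin{equation}\label{first}
\Psi(D,\pi)+\frac N\kappa\sum_xD(x)\pi(x)\ge\mathcal E(\pi)\ge\frac14.
\end{equation}
Since $\Psi(\pi,\nu')\le0.002$, the set $Y_2=\{x:\Psi(x,\pi)\le0.1\}$ has $\nu'(Y_2)\ge0.98$, and hence $\nu(Y_2)\ge0.9$. Suppose that $\nu(V)<1/2$. Then $(Y_1\cap Y_2)\setminus V$ contains a cluster on $W''$, by \eqref{contains}. This cluster is admissible, but the left side of \eqref{first} is at most $0.2$ for it. So $\nu(V)\ge1/2$.

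The \emph{certificate} of $V$ consists of the pool, the set $S$ and the $2s$ sampled clusters. It determines $\psi$, $\beta$, $\pi$ and $V$ without reference to $B$, $P$ or $\nu$. The logarithm of the number of certificates is at most
\[
Lq_0\log N+s+2s(\log N+m\log L)=O\big(q(\log Q)^{k/(k-1)}\big).
\]
Let $\mathcal V$ be the family of all sets $V$ obtained in this way.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Take $\epsilon_1=\epsilon_0/3$ and use Section~\ref{tame} with $3\Lambda$ in place of $\Lambda$. Thus $Q=e^{3\Lambda}\log N\le e^{4\Lambda}$. The family from Lemma~\ref{cheap} satisfies (i).

Suppose that (ii) fails for $B$, and let $\mathcal F$ be the family counted there. Starting from $B$, apply Lemma~\ref{step} to each container $B'$ for as long as $|B'|\ge q^h/Q$ and $M_k(B')>Q^{4k}$. In each application $r(B')\le q/Q^3$, and each branch has $O(\log N)$ steps. So there are at most $\exp(O(q\log^2N/Q^3))\le e^T$ final containers. One of them, $B'$, contains at least $e^{-2\Lambda T}|B|^T$ members of $\mathcal F$.

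It follows that $|B'|\ge e^{-2\Lambda}|B|\ge q^h/Q$. Since the process stopped, $B'$ is tame. Lemmas~\ref{measure} and~\ref{cheap} now give a member of $\mathcal F$ with at least $T/32$ terms in some $V\in\mathcal V$, a contradiction.
\end{proof}

\section{Counting $B_h$-sets}\label{proofs}

\begin{proof}[Proof of the upper bound in Theorem~\ref{random}]
It suffices to work with the $p$-random subset $R$ of $G$.

\medskip\noindent\textbf{Case 1:} $\Lambda:=\log(20h\lambda)\le\epsilon_0\log N$.
The set $B=G$ is tame and has $P=\emptyset$. By \eqref{sid}, no measure satisfies (b). So for $T=\lceil C_2q\Lambda^{1/(k-1)}\rceil$, Lemma~\ref{measure} shows that there are fewer than $e^{-\Lambda T}N^T$ $B_h$-sequences of length $T$. Since $Np/q\le2h\lambda$, the expected number of $B_h$-sets of size $T$ in $R$ is at most $(e^{1-\Lambda}Np/T)^T\le(e/10)^T=o(1)$.

\medskip
In the remaining cases $\log\lambda=\Theta(\log N)$. We show that with high probability $R$ has no $B_h$-set of size
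\[
t=\Big\lceil C_*\max\big\{(N\log N)^{1/(k-1)},(Np)^{1/h}\big\}\Big\rceil,
\]
where $C_*$ is a large constant. Note that $Np/t^h\le C_*^{-h}$.

\medskip\noindent\textbf{Case 2:} $t\ge q\log^2N$.
Apply Lemma~\ref{final} with $U=G$ and $g=\log N$. The expected number of such sets in $R$ is at most $(O(C_*^{-h}))^t=o(1)$.

\medskip\noindent\textbf{Case 3:} $t<q\log^2N$.
Take $C\ge1$ and $\epsilon_1$ from Lemma~\ref{key}, and let $\epsilon=\min\{\epsilon_1,1/(4C)\}$. Define
\[
g_i=2^{-i}\log N,\quad\Lambda_i=\epsilon g_i,\quad\tau_i=\Big\lfloor\frac{2^{-i/(4k)}t}{20k}\Big\rfloor,\quad T_i=\Big\lfloor\frac{\epsilon^2\tau_i}{20}\Big\rfloor.
\]
Then $\sum_i\tau_i\le t/2$. Let $I$ be the first index with $\Lambda_I<10h\log\log N$. For large $C_*$ and $i<I$, Lemma~\ref{key} applies with $\Lambda_i$ and $T_i$.

Put $\mathcal U_0=\{G\}$, and for $i<I$ let $\mathcal U_{i+1}$ consist of the unions of at most $32t/T_i$ members of $\mathcal V(\Lambda_i)$. Each such union has size at most $(\log N)e^{g_i/4}q^h\le e^{g_{i+1}}q^h$. Also, for large $C_*$,
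\begin{equation}\label{cost}
\log|\mathcal U_{i+1}|=O\big(2^{i/(4k)}2^{-i/(k-1)}\Lambda_it/C_*\big)\le\Lambda_{i+1}\tau_{i+1}/10.
\end{equation}

Fix $i<I$ and $U\in\mathcal U_i$, and drop the index $i$. Call a set \emph{scattered} if it has fewer than $T/32$ elements in every member of $\mathcal V(\Lambda)$. We count the scattered $B_h$-sets of size $\tau$ in $U$. Apply Lemmas~\ref{key} and~\ref{shrink} repeatedly, removing each fingerprint, until the container has size below $e^{-\Lambda}q^h$. This takes at most $3/\epsilon$ rounds and removes $\ell\le0.15\epsilon\tau$ elements. The final container is determined by these elements and their rounds. So the number of sets is at most
\[
\sum_{\ell\le0.15\epsilon\tau}\Big(\frac3\epsilon\Big)^\ell\frac{(e^gq^h)^\ell(e^{-\Lambda}q^h)^{\tau-\ell}}{\ell!(\tau-\ell)!}\le\big(O(q^h/\tau)\big)^\tau e^{-0.7\Lambda\tau}.
\]
We have $pq^h/\tau\le(t/\tau)(t/q)^{h-1}\le\log^{2h-1}N$, whereas $e^{\Lambda/5}\ge\log^{2h}N$. Hence $R$ contains one of these sets with probability at most $e^{-\Lambda\tau/2}$. By \eqref{cost}, with high probability this happens for no $i<I$ and no $U\in\mathcal U_i$.

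Assume so, and let $A_0\subseteq R$ be a $B_h$-set of size $t$. Suppose that $A_i\subseteq A_0$ lies in a member of $\mathcal U_i$. Greedily choose members of $\mathcal V(\Lambda_i)$ that each cover at least $T_i/32$ new elements of $A_i$. The uncovered part is scattered, so it has fewer than $\tau_i$ elements. The covered part $A_{i+1}$ lies in a member of $\mathcal U_{i+1}$. In the end, at least $t/2$ elements of $A_0$ lie in one member of $\mathcal U_I$.

By \eqref{cost}, $|\mathcal U_I|\le e^t$. Each $U\in\mathcal U_I$ has size at most $e^gN/t^{h-1}$ with $g=O(\log\log N)$, and $t/2\ge g^2q$. By Lemma~\ref{final}, the expected number of $B_h$-sets of size $\lceil t/2\rceil$ in $R$ that lie in some such $U$ is at most $e^t(O(C_*^{-h}))^{t/2}=o(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{random}]
Both arguments are standard; compare \cite{KLRS}. Put $m=np$. Choose a prime $r$ with $m^{1/h}/4\le r\le m^{1/h}$. By \cite{BC} there is a $B_h$-set of $r$ residues modulo $r^h-1$. These residue classes meet $[n]_p$ independently, each with probability at least $1-e^{-1/2}$. Taking one element from each class that is met gives, with high probability, a $B_h$-set of size $\Omega(m^{1/h})$.

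For the other term we may decrease $p$ so that $2\le\lambda\le n^{1/(3k)}$, since this changes $\log\lambda$ by at most a constant factor. Consider the $k$-uniform hypergraph on $[n]_p$ whose edges are the solutions with distinct entries. The expected number of violations of the $B_h$ property involving fewer than $k$ distinct elements, after cancellation, is $O(\lambda)$. The expected number of pairs of edges sharing at least two vertices is $O(\lambda^2)$. Both are $o(m)$. The number of edges has mean $O(m\lambda)$ and variance $O(m\lambda^2)$.

So with high probability we can delete vertices to obtain a linear hypergraph on at least $m/2$ vertices, with maximum degree $O(\lambda)$, whose independent sets are $B_h$-sets. Duke, Lefmann and R\"odl \cite{DLR} proved that a linear $k$-uniform hypergraph with $v$ vertices and maximum degree at most $d$, for $k\ge3$ and $d$ large, has an independent set of size $\Omega(v(\log d/d)^{1/(k-1)})$. Here this is $\Omega((n\log\lambda)^{1/(k-1)})$.
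\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
We may assume $t^h\le h!N$. If $t\ge q\log^2N$, apply Lemma~\ref{final} with $U=G$ and $g=\log N$.

Otherwise let $\delta>0$ be small in terms of $\epsilon$ and $h$. With $C$ from Lemma~\ref{key}, put $\Lambda=\delta\log N$ and $T=\lceil Cq\Lambda^{1/(k-1)}\rceil$, so that $|\mathcal V(\Lambda)|\le e^{\Lambda T}$. Suppose $|B|\ge e^{(C+128)\Lambda}q^h$. Then at most $e^{\Lambda T}2^Te^{-4\Lambda T}|B|^T$ sequences in $B^T$ have at least $T/32$ terms in one member of $\mathcal V(\Lambda)$. Together with Lemma~\ref{key}(ii), this shows that $B^T$ contains fewer than $e^{-\Lambda T}|B|^T$ $B_h$-sequences.

At most $2/\delta$ applications of Lemma~\ref{shrink} therefore confine any $B_h$-set, apart from its fingerprints, to a container of size $N^{O(\delta)}q^h$. The fingerprints have at most $2T/\delta$ elements in total, which is at most $\delta t$ if the constant in the theorem is large. So the number of $B_h$-sets of size $t$ is at most
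\[
\big(N^{O(\delta)}q^h/t\big)^t\le\big(N^{1+O(\delta)}/t^h\big)^t\le(n/t^{h-\epsilon})^t.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{rem}

\noindent\textbf{Remark 1.}
Our proof does not give the leading constants in Theorem~\ref{random}. It would be interesting to find them when $np$ has order $(n\log n)^{h/(2h-1)}$, where the two lower bound constructions compete.

\medskip\noindent\textbf{Remark 2.}
The proof of Theorem~\ref{random} discards up to half of a $B_h$-set. It therefore does not show that the factor $t^\epsilon$ in Theorem~\ref{count} can be replaced by a constant. Lemma~\ref{final} allows this for $t\ge q\log^2N$, and we have not determined the smallest such $t$.

\end{document}
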